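\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lteta}{\eta^{(2)}}
\newcommand{\ltb}{b^{(2)}}

\begin{document}

\title[A short proof of Friedl's theorem]{A short proof of Friedl's theorem on metabelian $L^2$--eta--invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl proved that a knot whose metabelian eta--invariant ribbonness obstruction is zero also has zero metabelian $L^2$--eta--invariant sliceness obstruction. We give a short proof. It approximates the $L^2$--eta--invariant directly by unitary eta--invariants which are all zero by hypothesis, and it does not use the approximation theorem for finite covers.
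\end{abstract}
\maketitle

\section{Introduction}

A knot $K\subset S^3$ is slice if it is the boundary of a smooth disk in $D^4$, and ribbon if the disk can be chosen so that the radius function has no local maxima on it. Many obstructions to these properties are eta--invariants of the zero surgery $M_K$. Building on work of Levine \cite{L94} and Letsche \cite{L00}, Friedl \cite{F04} found a ribbonness obstruction which uses finite dimensional metabelian representations of $\pi_1(M_K)$. Cochran, Orr and Teichner \cite{COT03} found sliceness obstructions which use the $L^2$--eta--invariants of Cheeger and Gromov \cite{CG85b}.

Friedl \cite{F03} showed that if the first obstruction vanishes, then so does the metabelian case of the second. His proof, the only one known to us, starts from the approximation of $L^2$--eta--invariants by finite covers (cf.\ \cite{LS01}). The representations of finite quotients involve a root of unity $z$, while the hypothesis concerns transcendental $z$. To bridge this gap he classifies the irreducible representations, counts the jumps of the eta--invariant as a function of $z$ using results of Levine and Letsche, proves that eta--invariants are bounded on representation varieties, and adapts the tower of covers to these bounds.

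We avoid all of these steps by using one transcendental $z$ from the start. A suitable direct sum of the representations in the hypothesis has trace zero on any given non--trivial group element, whatever the value of $z$. Since the relevant cover of $M_K$ is $L^2$--acyclic, this is enough to make the normalized eta--invariants converge to the $L^2$--eta--invariant. The tools we quote are the Gaussian decay of heat kernels and the basic properties of $L^2$--Betti numbers.

The two auxiliary results are adaptations of known arguments, and we prove both in full. Proposition \ref{prop:approx} follows the heat kernel argument of Cheeger and Gromov \cite[Section 7]{CG85a} and Vaillant \cite[Section 4]{V08} for towers of covers. The idea of replacing towers by representations with convergent characters occurs, for Betti numbers, in Farber's paper \cite{Fa98}. Lemma \ref{lem:acyclic} is a special case of the acyclicity result \cite[Proposition 2.11]{COT03}, and our proof is modelled on L\"uck's argument for mapping tori \cite{Lu94}.

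Sections \ref{sec:unitary} and \ref{sec:l2} contain only the definitions of the two obstructions. The theorem and its proof are in section \ref{sec:main}.

\section{Unitary eta--invariants and the ribbonness obstruction}\label{sec:unitary}

\subsection{Unitary eta--invariants}
Let $M$ be a closed, connected, oriented Riemannian $3$--manifold and let $D$ be its odd signature operator. It acts on forms of even degree, and $D^2$ is the Laplacian. For $s>0$ we write
\[ e_s(u):=e^{-su^2},\qquad f_s(u):=ue^{-su^2}. \]
Given $\alpha:\pi_1(M)\to U(d)$, let $D_\alpha$ be the twisted operator and put $\tau_\alpha(f):=\frac1d\Tr f(D_\alpha)$. The reduced eta--invariant of Atiyah, Patodi and Singer \cite{APS75} is given by
\begin{equation}\label{eq:eta}
\frac{\eta(M,\alpha)}{d}=\int_0^\infty \tau_\alpha(f_s)\frac{ds}{\sqrt{\pi s}}-\eta(D),
\end{equation}
where $\eta(D)$ is the same integral for the trivial representation. It is additive under direct sums.

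\subsection{Metabelian representations}
Put $\Lambda:=\Z[t,t^{-1}]$ and $A:=H_1(M_K,\Lambda)$. This module is finitely generated, and it is annihilated by the Alexander polynomial $\Delta_K$, which satisfies $\Delta_K(1)=\pm1$. It carries the Blanchfield pairing $\lambda:A\times A\to\Q(t)/\Lambda$, which we take to be linear in the second variable. A metabolizer is a submodule $P$ with $P=P^\perp$.

For a $\Lambda$--module $H$, the group $\Z\ltimes H$ has the product $(n,h)(m,h')=(n+m,t^mh+h')$. A meridian determines an epimorphism $\pi_1(M_K)\to\Z\ltimes A$ whose first component is the abelianization $\epsilon$. Given $k\geq1$, $z\in S^1$ and a character $\chi:H\to H/(t^k-1)\to S^1$, we define $\alpha_{(k,z,\chi)}:\Z\ltimes H\to U(k)$ on an orthonormal basis $(v_j)_{j\in\Z/k}$ by
\begin{equation}\label{eq:alpha}
\alpha_{(k,z,\chi)}(n,h)\,v_j:=z^n\chi(t^jh)\,v_{j+n}.
\end{equation}
For $H=A$ we regard it as a representation of $\pi_1(M_K)$.

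\begin{definition}[\cite{F03}]
A knot $K$ has \emph{zero metabelian eta--invariant ribbonness obstruction} if $\lambda$ has a metabolizer $P$ such that $\eta(M_K,\alpha_{(k,z,\chi)})=0$ for all $k$, all transcendental $z$, and all $\chi:A/(t^k-1)\to S^1$ of prime power order which are trivial on $P$.
\end{definition}

As in \cite{F03}, the trivial character is included, with order $p^0$. Ribbon knots have this property \cite{F04}.

\section{$L^2$--eta--invariants and the sliceness obstruction}\label{sec:l2}

\subsection{$L^2$--eta--invariants}
Let $\varphi$ be a homomorphism from $\pi_1(M)$ to a group, and let $G$ be its image. Denote by $\hat M$ the corresponding $G$--cover, by $\hat D$ the lift of $D$, and by $\mathcal F\subset\hat M$ a bounded fundamental domain. We write $k_f$ for the kernel of $f(\hat D)$ and put $\tau(f):=\int_{\mathcal F}\tr k_f(y,y)\,dy$. The reduced $L^2$--eta--invariant \cite[Section 4]{CG85b} is
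\begin{equation}\label{eq:l2eta}
\lteta(M,\varphi)=\int_0^\infty \tau(f_s)\frac{ds}{\sqrt{\pi s}}-\eta(D).
\end{equation}
We need two standard facts.
\begin{enumerate}
\item[(a)] By the spectral theorem, $\tau_\alpha$ and $\tau$ are given by integration against positive measures on $\R$. The mass of $\tau$ at $0$ is the von Neumann dimension of $\ker\hat D$. By the $L^2$--Hodge--de Rham theorem \cite[Theorem 1.59]{Lu02}, this is the sum of the even $L^2$--Betti numbers of $\hat M$.
\item[(b)] Given $\delta,T>0$, there are $C,a>0$ such that
\[ |k_f(y,y')|\leq Ce^{-a\operatorname{dist}(y,y')^2/s} \]
for $f\in\{e_s,f_s\}$, $0<s\leq T$ and $\operatorname{dist}(y,y')\geq\delta$. This is the Gaussian estimate of Cheeger, Gromov and Taylor \cite{CGT82}; for this form of it see \cite[Section 3.3]{V08}.
\end{enumerate}

\subsection{The metabelian obstruction}
Put $\Q\Lambda:=\Q[t,t^{-1}]$ and $A_\Q:=A\otimes\Q$, and let $\lambda_\Q:A_\Q\times A_\Q\to\Q(t)/\Q\Lambda$ be the pairing induced by $\lambda$. Each $x\in A_\Q$ gives a homomorphism
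\[ \beta_x:\pi_1(M_K)\to\Z\ltimes A\xrightarrow{\ \mathrm{id}\times\lambda_\Q(x,-)\ }\Z\ltimes\Q(t)/\Q\Lambda. \]

\begin{definition}[\cite{F03}]
A knot $K$ has \emph{zero metabelian $L^2$--eta--invariant sliceness obstruction} if $\lambda_\Q$ has a metabolizer $P_\Q$ such that $\lteta(M_K,\beta_x)=0$ for every $x\in P_\Q$.
\end{definition}

Slice knots, and more generally $(1.5)$--solvable knots, have this property \cite{COT03}.

\section{Comparison of the two obstructions}\label{sec:main}

The following is the main theorem of \cite{F03}.

\begin{theorem}\label{thm:main}
If the metabelian eta--invariant ribbonness obstruction of a knot $K$ is zero, then its metabelian $L^2$--eta--invariant sliceness obstruction is zero.
\end{theorem}

\subsection{Approximation on $L^2$--acyclic covers}
We write $\ltb(Y)$ for the sum of the $L^2$--Betti numbers of a given regular cover of a finite complex $Y$, and $b(Y)$ for the sum of the rational Betti numbers of $Y$.

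\begin{proposition}\label{prop:approx}
Let $\varphi:\pi_1(M)\to G$ be an epimorphism with $\ltb(M)=0$. Let $\alpha_i:G\to U(d_i)$ be representations such that $\tr\alpha_i(g)/d_i\to0$ for every $g\neq1$. Then
\[ \lteta(M,\varphi)=\lim_{i\to\infty}\frac{\eta(M,\alpha_i\circ\varphi)}{d_i}. \]
\end{proposition}

\begin{proof}
Write $\tau_i:=\tau_{\alpha_i\circ\varphi}$. Fix $T>0$ and let $f\in\{e_s,f_s\}$ with $0<s\leq T$. Twisted forms on $M$ are equivariant $\C^{d_i}$--valued forms on $\hat M$, so $f(D_{\alpha_i\circ\varphi})$ has kernel $\sum_g k_f(y,gy')\otimes\alpha_i(g)$. Taking traces and removing the term $g=1$ gives
\[ \tau_i(f)-\tau(f)=\sum_{g\neq1}\frac{\tr\alpha_i(g)}{d_i}\int_{\mathcal F}\tr k_f(y,gy)\,dy. \]
For $g\neq 1$, the number $\ell(g):=\inf_{y\in\mathcal F}\operatorname{dist}(y,gy)$ is at least the injectivity radius of $M$. By (b), the integral is therefore bounded by $C'e^{-a\ell(g)^2/T}$, with $C'$ independent of $g$ and $s$. These bounds are summable, because the number of $g$ with $\ell(g)\leq r$ grows at most exponentially in $r$. Since $|\tr\alpha_i(g)|\leq d_i$, dominated convergence gives numbers $\delta_i\to0$ with
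\begin{equation}\label{eq:small}
|\tau_i(f)-\tau(f)|\leq\delta_i\qquad\text{for } f\in\{e_s,f_s\},\ 0<s\leq T.
\end{equation}
For large times, replacing $s$ by $s+T$ shows that
\begin{equation}\label{eq:large}
\int_T^\infty|f_s(u)|\frac{ds}{\sqrt{\pi s}}\leq e^{-Tu^2}\int_0^\infty|u|e^{-su^2}\frac{ds}{\sqrt{\pi s}}\leq e_T(u).
\end{equation}
Now subtract \eqref{eq:l2eta} from \eqref{eq:eta}. Use \eqref{eq:small} on $(0,T]$, and use \eqref{eq:large} and the positivity in (a) on $[T,\infty)$. This yields
\[ \left|\frac{\eta(M,\alpha_i\circ\varphi)}{d_i}-\lteta(M,\varphi)\right|\leq 2\delta_i\sqrt{T/\pi}+\tau_i(e_T)+\tau(e_T). \]
By \eqref{eq:small}, the right hand side tends to $2\tau(e_T)$ as $i\to\infty$. As $T\to\infty$, $\tau(e_T)$ decreases to the mass of $\tau$ at $0$, which is zero by (a).
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $H$ be a $\Lambda$--module without $\Z$--torsion, and let $\pi_1(M_K)\to\Z\ltimes H$ be an epimorphism with first component $\epsilon$. Then $\ltb(M_K)=0$.
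\end{lemma}

\begin{proof}
Let $M_n$ be the $n$--fold cyclic cover of $M_K$. Cut it along one lift $F$ of a fixed capped--off Seifert surface, and call the result $X_n$.

For $Y=F$ and $Y=X_n$, the group $\pi_1(Y)$ maps into $H$, so its image is some $\Z^r$. The $L^2$--Betti numbers of $Y$ are then the Betti numbers with coefficients in $\Q(t_1,\dots,t_r)$ \cite[Lemma 1.34]{Lu02}. Setting all $t_j=1$ cannot increase the rank of a boundary matrix, so $\ltb(Y)\leq b(Y)$.

By excision, the homology of $(M_n,X_n)$ is that of $F$ shifted by one degree, both in the ordinary and in the $L^2$ sense. Moreover $L^2$--Betti numbers are multiplicative in finite covers and unchanged by enlarging the coefficient group \cite[Theorem 1.35]{Lu02}. The exact sequences of the pair thus give
\begin{align*}
n\,\ltb(M_K)=\ltb(M_n)&\leq \ltb(X_n)+\ltb(F)\\
&\leq b(X_n)+b(F)\leq b(M_n)+2b(F).
\end{align*}
The right hand side is bounded independently of $n$, because $b(M_n)=2+2b_1(M_n)$ and $H_1(M_n,\Q)\cong\Q\oplus A_\Q/(t^n-1)$, where $A_\Q$ is finite dimensional. Now let $n\to\infty$.
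\end{proof}

\subsection{Proof of theorem \ref{thm:main}}
Let $P$ be a metabolizer as in the hypothesis, and put $P_\Q:=P\otimes\Q$. Clearly $P_\Q\subset P_\Q^\perp$. Conversely, suppose that $y\in A$ maps into $P_\Q^\perp$. Then $\lambda(y,P)$ lies in the torsion group $\Q\Lambda/\Lambda$. As $P$ is finitely generated, a non--zero integer multiple of $y$ lies in $P^\perp=P$. Hence $P_\Q$ is a metabolizer.

Fix $x\in P_\Q$. Put $\phi:=\lambda_\Q(x,-):A\to\Q(t)/\Q\Lambda$ and $H:=\phi(A)$. Then $\phi(P)=0$, and the image of $\beta_x$ is $G:=\Z\ltimes H$. The $\Lambda$--module $H$ is finitely generated and annihilated by $\Delta_K$. It has no $\Z$--torsion, since it lies in a rational vector space.

\begin{claim}
For each prime $p$ the group $H/pH$ is finite. A non--zero $h\in H$ lies in $pH$ for only finitely many primes $p$.
\end{claim}

\begin{proof}
Since $\Delta_K(1)=\pm1$, the quotient $H/pH$ is a finitely generated torsion module over $\mathbb F_p[t,t^{-1}]$, and so it is finite. Next embed $H$ in $H\otimes\Q\cong\Q^r$. Let $N$ be a common denominator for the matrices of $t$ and $t^{-1}$ and for the coordinates of a finite generating set of $H$. Then $H\subset\Z[1/N]^r$. If $h\in pH$ and $p\nmid N$, then $p$ divides the numerator of every coordinate of $h$.
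\end{proof}

Fix a transcendental $z\in S^1$. For each prime $p$, choose $k_p\geq p$ such that $t^{k_p}$ is the identity on the finite group $H/pH$. Consider the representation
\[ \rho_p:=\bigoplus_{\chi:H/pH\to S^1}\alpha_{(k_p,z,\chi)} \]
of $G$. Each summand pulls back under $\beta_x$ to $\alpha_{(k_p,z,\chi\circ\phi)}$. The character $\chi\circ\phi$ has order dividing $p$ and is trivial on $P$. So the hypothesis gives
\[ \eta(M_K,\rho_p\circ\beta_x)=0\qquad\text{for all }p. \]

Let $(n,h)\in G$ be non--trivial. We check that $\tr\rho_p(n,h)=0$ for all large $p$. If $n\neq0$ and $p>|n|$, then $k_p\nmid n$, and by \eqref{eq:alpha} every summand has zero diagonal. If $n=0$ and $p$ is large, then no $t^jh$ lies in $pH$, by the claim. Orthogonality of characters then gives
\[ \tr\rho_p(0,h)=\sum_{j\in\Z/k_p}\ \sum_{\chi}\chi(t^jh)=0. \]
By lemma \ref{lem:acyclic} we may now apply proposition \ref{prop:approx}, and we obtain
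\[ \lteta(M_K,\beta_x)=\lim_{p\to\infty}\frac{\eta(M_K,\rho_p\circ\beta_x)}{\dim\rho_p}=0. \]
This proves theorem \ref{thm:main}. \qed

\begin{remark}
The proof uses the hypothesis for a single $z$, and only for characters of order $1$ or $p$, where $p$ runs through any infinite set of primes. The first equality in the last display holds for every knot, every $x\in A_\Q$ and every $z\in S^1$.
\end{remark}

\end{document}
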